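\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\MGL}{\mathit{MGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Prescribing Galois Cohomology in Two Consecutive Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $A_\bullet$ be a graded-commutative $\F_p$-algebra generated in degree $1$.
Bar-On and Efrat showed that the product $A_1\times A_1\to A_2$ embeds in the cup product of the mod-$p$ Galois cohomology of a field.
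We extend their theorem to all degrees:
for every $n\geq1$ there are a field $F$ and an embedding $A_1\to H^1(F)$ which induces an embedding $A_n\to H^n(F)$ and an isomorphism $A_{n+1}\to H^{n+1}(F)$.
The proof uses torsion in complex bordism.

For $p=2$ we show that this fails for every $n\geq2$.
We also construct, for every $p$, a finite purely quadratic algebra which embeds in the Galois cohomology algebra of no field containing a root of unity of order $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $p$ be a prime number.
For a field $F$ containing a root of unity of order $p$, we denote by $H^\bullet(F)$ its Galois cohomology algebra with coefficients in $\F_p$.
By the Norm Residue Theorem (\cite{Voe11}, \cite{HW19}), it is a \textsl{$\kappa$-algebra} in the sense of Bass and Tate \cite{BT73}.
This means a graded algebra $A_\bullet$, generated over $A_0=\F_p$ by $A_1$, with an element $\epsilon\in A_1$ such that $2\epsilon=0$ and $a(\epsilon+a)=0$ for all $a\in A_1$.
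It is moreover \textsl{purely quadratic}, that is, defined by relations of the form $aa'=0$ with $a,a'\in A_1$.
When $p$ is odd, the $\kappa$-algebras are simply the graded quotients of exterior algebras.

Bar-On and Efrat \cite{BE25} proved that in degrees $1$ and $2$ there are no further restrictions on subalgebras of Galois cohomology:
for every $\kappa$-algebra $A_\bullet$, the product $A_1\times A_1\to A_2$ embeds in the cup product of some field $F$, with $A_2\cong H^2(F)$.
It is natural to ask what happens in higher degrees, and in particular whether every purely quadratic $\kappa$-algebra embeds as a whole in some $H^\bullet(F)$.

We say that a linear map $f_1\colon A_1\to H^1(F)$ \textsl{induces} a linear map $f_j\colon A_j\to H^j(F)$ if $f_j(a_1\cdots a_j)=f_1(a_1)\cup\cdots\cup f_1(a_j)$ for all $a_1,\ldots,a_j\in A_1$.
Our main result is:

\begin{mainthm}
Let $p$ be odd, let $n\geq1$, and let $A_\bullet$ be a $\kappa$-algebra over $\F_p$.
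There exist a field $F\supseteq\C$ and a monomorphism $A_1\to H^1(F)$ which induces a monomorphism and an isomorphism
\[
A_n\hookrightarrow H^n(F),\qquad A_{n+1}\xrightarrow{\ \sim\ }H^{n+1}(F).
\]
\end{mainthm}

This is proved as Theorem \ref{precise main theorem}.
The algebra need not be finite or quadratic.
The case $n=1$ is the result of \cite{BE25} quoted above.
The case $n=2$ shows that, for $p$ odd, every $\kappa$-algebra admits a morphism to some $H^\bullet(F)$ which is injective in degrees $\leq3$ (Corollary \ref{degree three}).

The last two sections give limits to possible extensions of the theorem.
\begin{itemize}
\item
For $p=2$ the Main Theorem fails for every $n\geq2$, whichever fields are allowed.
For $n=2$ there is a purely quadratic counterexample (Theorem \ref{prime two}).
\item
For $p$ odd, two consecutive degrees cannot in general be replaced by three.
There is a purely quadratic $\kappa$-algebra whose degrees $2,3,4$ cannot be embedded simultaneously in the cohomology of a field containing a root of unity of order $p^2$ (Theorem \ref{degree four}).
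\item
For every $p$, some finite purely quadratic $\kappa$-algebra embeds in no $H^\bullet(F)$ (Corollary \ref{no cofinality}).
So the question above has a negative answer.
\end{itemize}
Thus the largest $d$ such that all $\kappa$-algebras embed in Galois cohomology in degrees $\leq d$ is $2$ when $p=2$.
For $p$ odd it is $3$ if the fields are required to contain a root of unity of order $p^2$.
Without this requirement we only show that $3\leq d\leq7$.
We also leave open whether the degrees $n,n+1,n+2$ can be prescribed when $p$ is odd and $n\geq3$.

The closest earlier work concerns the Galois cohomology of fields of invariants of $p$-groups.
For $p$ odd, Peyre \cite{Pey08} determined the geometrically negligible classes of degree $3$ by means of Chow groups of codimension $2$.
His computation for central extensions of elementary abelian groups gives, in effect, the injectivity in Corollary \ref{degree three} for finite quadratic algebras.
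Saltman \cite{Sal95} had found that the prime $2$ behaves differently in degree $3$.
Algebras with a single quadratic relation were studied by Tezuka--Yagita \cite{TY11} and by Bogomolov--B\"ohning--Pirutka \cite{BBP18}.
The latter authors found, for $p=2$, such an algebra (not purely quadratic) with a nonzero element of degree $4$ which dies in all fields containing $\C$.
When the only relation is one symbol, the resulting kernel is known in all degrees (\cite{OVV07}, \cite{MS10}, \cite{WZ17}).

The last result does not give the Main Theorem by iteration.
Killing a symbol $s$ of degree $n$ kills $s\cup H^1$, and $H^1$ grows at every step.
We therefore impose all the relations at once on a topological space, and only then pass to a field (\S\ref{section on complexes}).
A cohomology class survives this passage if it is detected by a bordism class with sufficiently strong torsion properties.
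We construct such classes in \S\ref{section on lifting}.
There the computation of Ravenel and Wilson \cite{RW80} reduces the problem to one relation at a time, and a lemma on exterior forms allows an induction on $n$.

Obstructions to strong coniveau coming from complex cobordism were given by Benoist and Ottem \cite{BeO21}.
Gabber's affine base change theorem, which we use in \S\ref{section on complexes}, was applied to coniveau questions by Benoist \cite{Ben26}.

\section{Exterior algebras}
We write $\Lambda V$ for the exterior algebra of an $\F_p$-linear space $V$, and call an element of the form $a_1\cdots a_j$, with $a_i\in V$, a \textsl{pure product}.
In this section $p$ is arbitrary.
The first lemma replaces arbitrary relations by pure ones.

\begin{lem}
\label{pure relations}
Let $n\geq2$ and let $I$ be a graded ideal of $\Lambda V$ generated in degrees $n$ and $n+1$.
There are a space $V'\supseteq V$ and an ideal $I'$ of $\Lambda V'$, generated by pure products of degrees $n$ and $n+1$, such that $I'_d\cap\Lambda^dV=I_d$ for $d\leq n+1$.
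If $V$ is finite, then so is $V'$, and if $I$ is generated in degree $n$, then so is $I'$.
\end{lem}
\begin{proof}
Write each generator $\alpha$ of $I$, say of degree $j$, as a sum of pure products $s_\nu=a_{\nu1}\cdots a_{\nu j}$, using disjoint sets of indices $\nu$ for distinct generators.
Extend a basis of $V$ to a basis of $V'$ by new vectors $t_{\nu1},\ldots,t_{\nu j}$, $c_\nu$, and $\xi_{\alpha2},\ldots,\xi_{\alpha j}$.
The \textsl{chain} of $\nu$ is the sequence of products
\[
a_{\nu1}\cdots a_{\nu j},\quad\ldots,\quad t_{\nu1}\cdots t_{\nu j},\quad\ldots,\quad c_\nu\xi_{\alpha2}\cdots\xi_{\alpha j},
\]
where in each half we replace one factor at a time, from left to right.
Let $I'$ be generated by the differences of consecutive terms of the chains, and by the element $(\sum_\nu c_\nu)\xi_{\alpha2}\cdots\xi_{\alpha j}$ for each $\alpha$.
These are pure products, and $I\subseteq I'$.

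Let $d\in\{n,n+1\}$ and let $\phi$ be a linear form on $\Lambda^dV$ which kills $I_d$.
It suffices to extend $\phi$ to a form $\phi'$ on $\Lambda^dV'$ which kills $I'_d$.
Let $\pi\colon\Lambda V'\to\Lambda V$ be the retraction with $\pi(t_{\nu i})=a_{\nu i}$ and $\pi(c_\nu)=\pi(\xi_{\alpha i})=0$.
It is enough to arrange that
\begin{equation}
\label{chain}
\phi'(lm)=\phi(\pi(l)s_\nu)
\end{equation}
whenever $m$ is in the chain of $\nu$, $l$ is $1$ or a basis vector, and the total degree is $d$.

For the terms $m$ from $t_{\nu1}\cdots t_{\nu j}$ onwards, which are monomials in the new vectors, we take (\ref{chain}) as the definition.
On all other monomials we put $\phi'=\phi\circ\pi$.
To see that this is consistent, note that the right-hand side of (\ref{chain}) is zero when $l$ is one of the $t_{\nu i}$, or any $c$ or $\xi$.
This covers the case $lm=0$.
Suppose that $lm=\pm l'm'\neq0$, with $m\neq m'$ in the chains of $\nu,\nu'$.
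Since $2n>n+1$, the monomials $m,m'$ have a common factor, so they belong to the same $\alpha$.
Hence they differ in exactly one factor, $l$ divides $m'$, and $l'$ divides $m$.
If $\nu\neq\nu'$, this forces $l=c_{\nu'}$ and $l'=c_\nu$.
So in either case both prescribed values are zero.

The form $\phi'$ differs from $\phi\circ\pi$ only on monomials $lm$ with $m$ divisible by some $c_\nu$.
Such a monomial has at most one factor which lies in $V$ or has the form $t_{\mu1}$.
Every monomial occurring in a term before $t_{\nu1}\cdots t_{\nu j}$ has at least two such factors.
Hence (\ref{chain}) holds for these terms as well.
\end{proof}

Now let $V$ be finite and let $E=V^*$.
We identify $\Lambda^jE$ with the dual of $\Lambda^jV$, and write $\iota_e$ for the contraction of $\Lambda V$ by $e\in E$.
The identity $v\iota_e(\eta)+\iota_e(v\eta)=v(e)\eta$ shows that
\begin{equation}
\label{clifford}
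v\eta=0,\quad \iota_e\eta=0,\quad v(e)\neq0\qquad\Longrightarrow\qquad\eta=0.
\end{equation}

\begin{lem}
\label{contraction lemma}
For every $\alpha\in\Lambda^nV$, the subspace $(V\alpha)^\perp$ of $\Lambda^{n+1}E$ is spanned by its elements of the form $e\wedge z'$, with $e\in E$ and $z'\in\Lambda^nE$.
\end{lem}
\begin{proof}
The dual statement is: if $\gamma\in\Lambda^{n+1}V$ satisfies $\iota_e\gamma\in\iota_e(V\alpha)$ for every $e\in E$, then $\gamma\in V\alpha$.
We prove it by induction on $\dim V$, the case $V=0$ being trivial.

Put $D_e=\{v\in V\mid\iota_e(v\alpha)=0\}$, and choose $e\neq0$ with $\dim D_e$ maximal.
After subtracting from $\gamma$ an element of $V\alpha$, we may assume that $\iota_e\gamma=0$.
Take $x\in V$ with $x(e)=1$, and put $N=\{v\in V\mid xv\alpha=0\}$.
The induction hypothesis for $V/\langle x\rangle$ gives $w\in V$ with $x\gamma=xw\alpha$.
If $w\in D_e+N$, then we may take $w\in D_e$, and (\ref{clifford}) shows that $\gamma=w\alpha$.

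Otherwise there is $f\in E$ which kills $D_e+N$, and in particular $x$, with $w(f)\neq0$.
Write $\iota_f\gamma=\iota_f(v\alpha)$.
Then $\iota_f(x(w-v)\alpha)=0$.
If $(w-v)(f)$ were nonzero, (\ref{clifford}) would give $w-v\in N$, contrary to the choice of $f$.
Hence $v(f)=w(f)\neq0$, and so $v\notin D_e$.

Put $e'=e-v(e)v(f)^{-1}f$, so that $v(e')=0$ and $x(e')=1$.
The element $\iota_{e'}(v\alpha)=-v\iota_{e'}\alpha$ is killed by $v$.
It is also killed by $\iota_f$, since $\iota_e\iota_f(v\alpha)=\iota_e\iota_f\gamma=0$.
By (\ref{clifford}), $v\in D_{e'}$.
Therefore $e'\neq e$, that is, $v(e)\neq0$.

We claim that every $u\in D_e$ lies in $D_{e'}$.
If $u(e)\neq0$, then $u\alpha=0$ by (\ref{clifford}).
If $u(e)=0$, then also $u(e')=0$.
In this case $\eta=\iota_{e'}(u\alpha)$ satisfies $\iota_e\eta=0$ and $v\eta=\pm u\,\iota_{e'}(v\alpha)=0$, so $\eta=0$ by (\ref{clifford}).
Thus $D_{e'}$ strictly contains $D_e$, a contradiction.
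\end{proof}

\section{Norm varieties}
From here to the end of \S\ref{section on the main result} we assume that $p$ is odd and that all fields whose Galois cohomology is considered contain $\C$.

A field is \textsl{$p$-special} if its absolute Galois group is pro-$p$.
A \textsl{$p$-special closure} of $K$ is the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $K$.
Restriction to it is injective on $H^\bullet(K)$, and it embeds over $K$ in every $p$-special extension of $K$.

Let $K$ be $p$-special and let $s\in H^j(K)$, $j\geq2$, be a nonzero \textsl{symbol}, i.e., a product of elements of degree $1$.
Rost's norm variety $X_s$ is a smooth projective geometrically integral $K$-variety with the following properties (\cite[Th.\ 1.21]{SJ06}, \cite[Th.\ 0.1]{WZ17}):
\begin{enumerate}
\item[(N1)]
$X_s$ has a point over every $p$-special extension of $K$ in which $s$ vanishes;
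\item[(N2)]
the kernel of $H^\bullet(K)\to H^\bullet(K(X_s))$ is the ideal generated by $s$.
\end{enumerate}

We say that a graded ideal $I$ of $\Lambda V$ is \textsl{realizable up to degree $d$} if there are a field $F$ and a morphism $\Lambda V/I\to H^\bullet(F)$ which is injective in degrees $\leq d$.

\begin{prop}
\label{compactness}
Let $\Sigma\subseteq\Lambda V$ be a set of pure products of degrees $\geq2$.
Suppose that for every finite subspace $V_0\subseteq V$ and every $\Sigma_0\subseteq\Sigma\cap\Lambda V_0$, the ideal $(\Sigma_0)$ of $\Lambda V_0$ is realizable up to degree $d$.
Then so is the ideal $(\Sigma)$ of $\Lambda V$.
\end{prop}
\begin{proof}
Choose a basis $(x_i)$ of $V$ and corresponding variables $t_i$.
Let $K$ be a $p$-special closure of $\C((t_i)_i)$, the field of rational functions in these variables.
We map $\Lambda V$ to $H^\bullet(K)$ by sending $x_i$ to the Kummer class $(t_i)$.
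Let $F$ be the direct limit of the function fields of the finite products of the $X_s$, where $s$ ranges over the elements of $\Sigma$ which are nonzero in $H^\bullet(K)$.
Then $\Sigma$ vanishes in $H^\bullet(F)$.

Suppose that $\gamma\in\Lambda V$, of degree $\leq d$, vanishes in $H^\bullet(F)$.
It already vanishes over $K(X)$, where $X=\prod_{s\in\Sigma_0}X_s$ and $\Sigma_0$ is finite.
Take $V_0$ spanned by finitely many $x_i$, with $\gamma$ and $\Sigma_0$ in $\Lambda V_0$.
Let $L$ be a field realizing $(\Sigma_0)$ up to degree $d$, say by $x_i\mapsto(a_i)$, and put $a_i=1$ for the remaining indices.
Adjoin new variables $u_i$ to $L$, and let $L'$ be a $p$-special closure of the resulting field.
The assignment $t_i\mapsto a_iu_i^p$ extends to an embedding $K\to L'$.
By (N1), the smooth variety $X$ has an $L'$-point, so both maps
\[
H^\bullet(L)\to H^\bullet(L')\to H^\bullet(L'(X))
\]
are injective.
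Hence $\gamma$ vanishes in $H^\bullet(L)$, and so $\gamma\in(\Sigma_0)$.
\end{proof}

The next proposition is the analog in degree $j$ of \cite[Prop.\ 5.2]{BE25}.

\begin{prop}
\label{killing symbols}
Let $K$ be a field, let $j\geq2$, and let $W$ be a subspace of $H^j(K)$.
There is an extension $F/K$ such that restriction is injective in degrees $<j$ and maps $W$ isomorphically onto $H^j(F)$, and such that $H^i(F)=0$ for $i>j$.
\end{prop}
\begin{proof}
Call $L/K$ \textsl{admissible} if restriction is injective on $W$ and in degrees $<j$.
This property passes to $p$-special closures and to unions of chains.
Let $L$ be admissible and $p$-special, and let $s$ be a symbol over $L$ of degree $j$ or $j+1$ which is nonzero and not in the image of $W$.
By (N2), $L(X_s)$ is admissible.

By transfinite induction, every admissible field $L$ thus has an admissible extension over which each symbol of $L$ of degree $j$ lies in the image of $W$, and each symbol of degree $j+1$ vanishes.
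We repeat this countably many times and let $F$ be the union.
Since $H^\bullet(F)$ is spanned by symbols, $F$ is as required.
\end{proof}

\section{Torsion in complex bordism}
Let $\MU$ be the complex cobordism spectrum.
We choose polynomial generators $a_i\in\MU_{2i}$, $i\geq1$, such that all Chern numbers of $v_r=a_{p^r-1}$ are divisible by $p$, and put $a_0=v_0=p$.
Thus $(v_0,\ldots,v_{r-1})$ is the usual invariant prime ideal of $\MU_*$.
Define $\MU$-modules $\Gamma_r$ by $\Gamma_0=\MU$ and the cofiber sequences
\[
\Gamma_{r+1}\xrightarrow{\ \rho\ }\Gamma_r\to\Gamma_r[v_r^{-1}].
\]
Then $\pi_*\Gamma_r$ is $\MU_*/(v_0^\infty,\ldots,v_{r-1}^\infty)$ shifted by $-r$.
By parity, $\rho$ is zero on homotopy groups.

Let $T^r_*$ and $L^r_*$ be the (unreduced) homology theories represented by $\Gamma_r$ and by the cofiber of $\Gamma_r\to\MU$, respectively.
There is an exact sequence
\begin{equation}
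\label{long exact sequence}
\cdots\to T^r_{i+1}\to\MU_{i+1}\to L^r_{i+1}\xrightarrow{\ \partial\ }T^r_i\to\MU_i\to\cdots.
\end{equation}
For $h\geq1$, the spectrum $\Gamma_h[v_h^{-1}]$ has the Bousfield class of the Morava $K$-theory $K(h)$ \cite[\S\S2, 6]{Rav84}.
Consequently, for a bounded below spectrum $C$ with $p$-primary torsion integral homology,
\begin{equation}
\label{acyclicity}
K(h)_*(C)=0\ \text{ for }1\leq h<r\qquad\Longrightarrow\qquad L^r_*(C)=0.
\end{equation}

For a space $Z$ we abbreviate $H^i(Z)=H^i(Z,\F_p)$.
The map $\Gamma_r\to\MU\to H\F_p$ gives a pairing $\langle\cdot,\cdot\rangle\colon H^i(Z)\times T^r_i(Z)\to\F_p$.

Let $B=B\Z/p$, and let $b$ be the reduced stable homotopy class of the standard loop in $B$.

\begin{lem}
\label{lambda}
There are maps of spectra $\lambda\colon\Sigma\Gamma_r\to\Gamma_{r+1}\wedge B_+$ such that the induced operations $\lambda\colon T^r_i(Z)\to T^{r+1}_{i+1}(B\times Z)$ satisfy
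\[
\rho(\lambda u)=b\times u,\qquad\lambda(\rho u')=b\times u'
\]
for all $u\in T^r_i(Z)$ and $u'\in T^{r+1}_i(Z)$.
\end{lem}
\begin{proof}
We need to lift the $\MU$-module map $b\colon\Sigma\Gamma_r\to\Gamma_r\wedge B_+$ along $\rho$.
Put $Q=\MU[v_r^{-1}]\wedge B_+$.
The obstruction lies in $\pi_1$ of the function spectrum
\[
F_{\MU}(\Gamma_r,\Gamma_r\wedge_{\MU}Q)\simeq F_{\MU}(\Gamma_r,Q)\simeq\holim_kQ/(v_0^k,\ldots,v_{r-1}^k);
\]
see \cite{GM95} for these equivalences.
Over $\MU_*[v_r^{-1}]/(v_0,\ldots,v_{r-1})$, the $p$-series $[p](y)$ is a unit multiple of $y^{p^r}$.
Hence, in the corresponding Gysin sequence of the circle bundle $B\to\C P^\infty$, the cap product with the Euler class is surjective.
So the homotopy of $Q/(v_0,\ldots,v_{r-1})$ is concentrated in even degrees.
The terms of the tower and the fibers of its maps are finite extensions of even shifts of this module.
Therefore the homotopy limit also has even homotopy, and a lift $\lambda$ exists.

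This gives the first identity.
The two maps $\Sigma\Gamma_{r+1}\to\Gamma_{r+1}\wedge B_+$ in the second identity agree after composition with $\rho$.
They are therefore homotopic, since every module map from $\Gamma_{r+1}$ to a module on which $v_r$ is invertible is null.
\end{proof}

Let again $V$ be finite and $E=V^*$.
The classifying space $BE$ is a topological abelian group, and $\Lambda V\subseteq H^\bullet(BE)$.
Each $e\in E$ gives a map $e\colon B\to BE$, and by addition a map $B\times BE\to BE$.
For $u\in T^r_i(BE)$, we denote the images of $b\times u$ and $\lambda u$ under the latter map by
\[
e*u\in T^r_{i+1}(BE),\qquad e\cdot u\in T^{r+1}_{i+1}(BE).
\]
The first is the Pontryagin product with $e\in\pi_1(BE)$, so it is linear in $e$.
By Lemma \ref{lambda}, and since $\lambda$ is induced by a map of spectra of odd degree,
\begin{equation}
\label{anticommutation}
e*(f\cdot u)=e\cdot\rho(f\cdot u)=e\cdot(f*u)=-f*(e\cdot u).
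\end{equation}
Starting from the class $1\in T^0_0(BE)$ of the base point, we define
\[
\theta_n(e_0,\ldots,e_n)=e_0*\bigl(e_1\cdot(e_2\cdots(e_n\cdot1)\cdots)\bigr)\in T^n_{n+1}(BE).
\]
This refines the toral bordism class of Conner and Floyd (cf.\ \cite{RW80}).

\begin{lem}
\label{theta}
This formula defines a homomorphism $\theta_n\colon\Lambda^{n+1}E\to T^n_{n+1}(BE)$, which is natural in $E$.
One has $\theta_n(e\wedge z')=e\cdot\theta_{n-1}(z')$ for $n\geq1$, and $\langle\gamma,\theta_n(z)\rangle=\pm\langle\gamma,z\rangle$ for $\gamma\in\Lambda^{n+1}V$.
\end{lem}
\begin{proof}
Lemma \ref{lambda} gives $\theta_n(e_0,\ldots,e_n)=e_0\cdot\theta_{n-1}(e_1,\ldots,e_n)$.
By induction, $\theta_n$ is therefore multilinear and skew-symmetric in $e_1,\ldots,e_n$.
It is linear in $e_0$ by its definition, and skew-symmetric in $e_0,e_1$ by (\ref{anticommutation}).
As $p$ is odd, it is alternating.
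Its image in homology is the Pontryagin product of $e_0,\ldots,e_n$, which gives the last formula.
\end{proof}

\section{From complexes to fields}
\label{section on complexes}
We identify the \'etale and the singular mod-$p$ cohomology of complex varieties.

\begin{prop}
\label{generic vanishing}
Let $n\geq1$, let $X$ be a smooth connected complex variety, and suppose that $\gamma\in H^{n+1}(X)$ vanishes in $H^{n+1}(\C(X))$.
Then $\langle\gamma,u\rangle=0$ for every $u\in T^n_{n+1}(X(\C))$.
\end{prop}
\begin{proof}
The Norm Residue Theorem, in its Beilinson--Lichtenbaum form \cite{Voe11}, gives an exact sequence
\[
H^{n+1,n}(X,\Z/p)\to H^{n+1}(X)\to H^0_{\rm Zar}(X,\mathcal{H}^{n+1}),
\]
where the first group is motivic cohomology.
The last group embeds in $H^{n+1}(\C(X))$ \cite{BlO74}.
So $\gamma$ lifts to $H^{n+1,n}(X,\Z/p)$.

By the Hopkins--Morel--Hoyois theorem \cite{Hoy15}, mod-$p$ motivic cohomology is represented by the quotient $\MGL/(a_0,a_1,\ldots)$ of the algebraic cobordism spectrum.
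By compactness, our lift comes from a map $X_+\to\Sigma^{n+1,n}M$, where $M=\MGL/(a_0,\ldots,a_k)$ for some $k$.
The module $M$ has the Koszul filtration $\MGL=M_0\to M_1\to\cdots\to M_{k+1}=M$, in which $M_s/M_{s-1}$ is a finite sum of modules $\Sigma^{2i+s,i}\MGL$.
One has $\MGL^{a,w}(X)=0$ for $a>2w$, by the slice spectral sequence \cite[\S8]{Hoy15}.
Thus $\MGL^{n+1+2i+s,n+i}(X)=0$ for $s\geq n$, and the map lifts to $\Sigma^{n+1,n}M_{n-1}$.

We apply Betti realization, which takes $\MGL$ to $\MU$ and the mod-$p$ motivic cohomology spectrum to $H\F_p$ (see \cite{Lev14}).
Let $P_s$ be the realization of $M_s$.
Then $\gamma$ factors as
\[
X(\C)_+\to\Sigma^{n+1}P_{n-1}\to\Sigma^{n+1}H\F_p,
\]
where the second map is $\MU$-linear.
Hence $\langle\gamma,u\rangle$ lies in the image of
\[
\pi_0(\Gamma_n\wedge_{\MU}P_{n-1})\to\pi_0(P_{n-1})\to\F_p.
\]
It remains to show that $\Gamma_{s+1}\wedge_{\MU}P_s\to P_s$ is zero on homotopy for all $s$.
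For $s=0$ this map is $\rho$.
For $s>0$, the module $P_s/P_{s-1}$ is free and $\rho$ is zero on homotopy.
So the image of $\pi_*(\Gamma_{s+1}\wedge_{\MU}P_s)$ in $\pi_*(\Gamma_s\wedge_{\MU}P_s)$ comes from $\pi_*(\Gamma_s\wedge_{\MU}P_{s-1})$, and we conclude by induction.
\end{proof}

\begin{prop}
\label{fields from complexes}
For every finite connected simplicial complex $\Delta$ there are a field $F$ and a morphism of graded algebras $\psi\colon H^\bullet(\Delta)\to H^\bullet(F)$ such that, for every $n\geq1$, the kernel of $\psi$ in degree $n+1$ is orthogonal to $T^n_{n+1}(\Delta)$.
\end{prop}
\begin{proof}
View $\Delta$ as a subcomplex of the standard simplex in $\mathbb{R}^m$, and let $Z\subseteq\mathbb{A}^m_\C$ be the union of the complex affine spans of its simplices.
It is connected, and the map $(t_i)\mapsto(|t_i|/\sum_j|t_j|)$ retracts $Z(\C)$ onto $\Delta$.

The henselization of $\mathbb{A}^m_\C$ along $Z$ is the cofiltered limit of the connected affine \'etale neighborhoods $X$ of $Z$.
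These are smooth varieties containing $Z$, and the transition maps are dominant.
By Gabber's theorem \cite[Th.\ 1]{Gab94}, the two members of an affine henselian pair have the same \'etale cohomology with torsion coefficients.
Thus $H^\bullet(Z)=\varinjlim H^\bullet(X)$.
We put $F=\varinjlim\C(X)$, and let $\psi$ be the composition
\[
H^\bullet(\Delta)\to H^\bullet(Z)=\varinjlim H^\bullet(X)\to\varinjlim H^\bullet(\C(X))=H^\bullet(F).
\]
If $\psi(\gamma)=0$, then $\gamma$ is the restriction to $\Delta\subseteq X(\C)$ of a class on some $X$ which vanishes over $\C(X)$.
Now apply Proposition \ref{generic vanishing}.
\end{proof}

\section{A lifting construction}
\label{section on lifting}
Let $V$ be finite, let $E=V^*$, and let $R$ be a subspace of $\Lambda^nV$, where $n\geq1$.
The inclusion $R\subseteq H^n(BE)$ gives a map from $BE$ to the Eilenberg--Mac Lane space $K(R^*,n)$.
Let $Y_R\to BE$ be the induced principal fibration, with fiber $K(R^*,n-1)$.
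A map to $BE$ lifts to $Y_R$ if and only if it kills $R$.
For a subspace $R'$ of $\Lambda^{n+1}V$, let $Y_{R,R'}\to Y_R$ be the principal fibration with fiber $K(R'^*,n)$ which kills $R'$ in the same way.
The following is the central step of our argument.

\begin{thm}
\label{lifting theorem}
Suppose that $VR\subseteq R'$, and let $z\in\Lambda^{n+1}E$ be orthogonal to $R'$.
Then $\theta_n(z)$ lifts to $T^n_{n+1}(Y_{R,R'})$.
\end{thm}

We need two lemmas, in both of which $n\geq2$ and $\ell$ ranges over the one-dimensional subspaces of $R$.
For a principal fibration $Y\to Z$ with connected fiber $K$, and a homology theory $\mathsf{h}$, we will use the relative spectral sequence
\begin{equation}
\label{spectral sequence}
H_s\bigl(Z,\widetilde{\mathsf{h}}_{t-1}(K)\bigr)\ \Longrightarrow\ \mathsf{h}_{s+t}(Z,Y).
\end{equation}
Ravenel and Wilson \cite{RW80} proved that, for $h\geq1$,
\begin{equation}
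\label{Ravenel Wilson}
\begin{split}
\widetilde{K(h)}_*(K(\Z/p,q))&=0\quad\text{ for }q>h,\\
K(h)_*(K(\Z/p,h))&=K(h)_*[a]/(a^p\pm v_ha),
\end{split}
\end{equation}
with $a$ of even degree.
The first lemma is a form of the resulting Fourier decomposition (cf.\ \cite{HL13}).

\begin{lem}
\label{Fourier}
The map $L^n_*(BE,Y_R)\to\bigoplus_\ell L^n_*(BE,Y_\ell)$ is an isomorphism.
\end{lem}
\begin{proof}
By (\ref{acyclicity}) and (\ref{spectral sequence}), it suffices to show that
\[
\widetilde{K(h)}_*(K(R^*,n-1))\to\bigoplus_\ell\widetilde{K(h)}_*(K(\ell^*,n-1))
\]
is an isomorphism for $1\leq h\leq n-1$.
For $h<n-1$ both sides vanish.

Let $h=n-1$.
For a finite $\F_p$-linear space $U$, consider the Hopf algebra
$\mathcal{O}(U)=K(h)_*(K(U,h))\otimes_{K(h)_*}\overline{\F}_p$, where $v_h\mapsto1$.
By (\ref{Ravenel Wilson}), $\Spec\mathcal{O}(\Z/p)$ is a constant group of order $p$.
By the K\"unneth formula, $U\mapsto\Spec\mathcal{O}(U)$ is an additive contravariant functor, so it is isomorphic to $U\mapsto U^*$.
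After this extension of scalars, our map therefore sends a function on $R$ which vanishes at $0$ to its restrictions to the lines $\ell$.
This is an isomorphism, because every nonzero vector lies on exactly one line.
\end{proof}

We next introduce an involution.
Represent the elements of $R$ by multilinear cocycles $E^n\to\F_p$, chosen linearly in $R$.
The resulting simplicial map $BE\to K(R^*,n)$ is equivariant for the actions of $-1$ on $E$ and of $(-1)^n$ on $R^*$.
So we obtain compatible involutions of $Y_R$, $Y_\ell$ and $BE$.
The relative homology groups of the pairs $(BE,Y_R)$ and $(BE,Y_\ell)$ are $p$-primary, so they split into eigenspaces.
A superscript $\sigma$ will denote the $(-1)^{n+1}$-eigenspace.

\begin{lem}
\label{low degrees}
\begin{enumerate}
\item[(a)]
The map $\MU_{n+1}(BE,Y_R)^\sigma\to\bigoplus_\ell\MU_{n+1}(BE,Y_\ell)$ is injective.
\item[(b)]
The map $T^n_{n+2}(BE,Y_\ell)^\sigma\to\MU_{n+2}(BE,Y_\ell)^\sigma$ is surjective for every $\ell$.
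\end{enumerate}
\end{lem}
\begin{proof}
(a)\quad
From (\ref{spectral sequence}) we obtain an exact sequence
\[
H_n(K(R^*,n-1),\Z)\to\MU_{n+1}(BE,Y_R)\to E\otimes R^*.
\]
The first group is zero for $n\geq3$.
For $n=2$ the involution acts trivially on it, so its $\sigma$-part is zero.
Finally, $E\otimes R^*$ embeds in $\bigoplus_\ell E\otimes\ell^*$.

\medskip

(b)\quad
Let $\ell=\langle\alpha\rangle$ and $K=K(\ell^*,n-1)$.
Since $\widetilde{\MU}_n(K)=H_n(K,\Z)=0$, (\ref{spectral sequence}) gives an exact sequence
\begin{equation}
\label{degree n+2}
\widetilde{\MU}_{n+1}(K)\to\MU_{n+2}(BE,Y_\ell)\to H_2(BE,\ell^*).
\end{equation}
On the image of $\MU_{n+2}(BE)$, the second map is the cap product with $\alpha$, up to sign.
All maps are equivariant.
So it suffices to show that the $\sigma$-parts of the outer groups are spanned by the $\sigma$-components of the images of $\widetilde T^n_{n+1}(K)$ and of $T^n_{n+2}(BE)$, respectively.

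For the left group, consider the exact sequence
\[
\ell^*\otimes\MU_2\to\widetilde{\MU}_{n+1}(K)\to H_{n+1}(K,\Z).
\]
The involution acts on $\ell^*\otimes\MU_2$ by $(-1)^n$.
The last group is zero for $n\geq4$, and has trivial action for $n=2$.
So in these cases the $\sigma$-part is zero.
For $n=3$, the group $H_4(K,\Z)\cong\Z/p$ is detected by the square of the fundamental class.
Let $e_1,\ldots,e_4$ be a basis of $(\Z/p)^4$ with dual basis $x_1,\ldots,x_4$, and map $B(\Z/p)^4$ to $K$ by $x_1x_2+x_3x_4$.
The square of this class is $2x_1x_2x_3x_4$.
Hence $\theta_3(e_1\wedge\cdots\wedge e_4)$ maps to a generator of $H_4(K,\Z)$.

For the right group, recall that $H^2(BE)=\Lambda^2V\oplus\beta V$, where $\beta$ is the Bockstein map.
The involution acts on these summands by $1$ and $-1$.
Thus pairing with $\beta V$ identifies $H_2(BE,\ell^*)^\sigma$ with $E$.
The bordism class of the three-dimensional lens space in $B$ is $p$-primary torsion, so it lifts to some $c\in T^1_3(B)$.
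For $e_1,\ldots,e_{n-1},e\in E$ put
\[
u=e_1\cdot\bigl(e_2\cdots(e_{n-1}\cdot e_*c)\cdots\bigr)\in T^n_{n+2}(BE).
\]
Its homology class is represented by the product of an $(n-1)$-torus and the lens space.
Therefore
\[
\langle\beta(v)\alpha,u\rangle=\pm\,\alpha(e_1,\ldots,e_{n-1},e)\,v(e)\qquad(v\in V).
\]
In this way we obtain a nonzero multiple of every $e\in E$ with $\iota_e\alpha\neq0$.
These vectors form the complement of a proper subspace, so they span $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting theorem}]
We argue by induction on $n$.

\medskip

Step I: \textsl{It suffices to lift $\theta_n(z)$ to $Y_R$.}
By (\ref{acyclicity}), (\ref{spectral sequence}) and (\ref{Ravenel Wilson}), we have $L^n_*(Y_R,Y_{R,R'})=0$.
Hence
\[
T^n_{n+1}(Y_R,Y_{R,R'})=\MU_{n+1}(Y_R,Y_{R,R'})=R'^*.
\]
The map from $T^n_{n+1}(Y_R)$ to this group is, up to sign, the pairing with $R'$.
By Lemma \ref{theta}, it kills every lift of $\theta_n(z)$.

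\medskip

Step II: \textsl{The case $n=1$.}
Here $z\perp VR$ means that $z\in\Lambda^2(R^\perp)$.
The map $B(R^\perp)\to BE$ lifts to $Y_R$, so we conclude by the naturality of $\theta_1$.

\medskip

Step III: \textsl{For $n\geq2$, the class $\theta_n(z)$ lifts to each $Y_\ell$.}
Let $\ell=\langle\alpha\rangle$.
We prove this for all $z\perp V\alpha$.
By Lemma \ref{contraction lemma}, we may assume that $z=e\wedge z'$, where $E=\langle e\rangle\oplus E_0$, $e\neq0$, and $z'\in\Lambda^nE_0$.
Dually, write $V=\langle x\rangle\oplus V_0$ and $\alpha=\alpha_0+x\alpha_1$ with $\alpha_0,\alpha_1\in\Lambda V_0$.
The condition $z\perp V\alpha$ says that $z'$ is orthogonal to $R_0'=V_0\alpha_1+\langle\alpha_0\rangle$.

By induction, $\theta_{n-1}(z')$ lifts to some $u\in T^{n-1}_n(Y_0)$, where $Y_0=Y_{\langle\alpha_1\rangle,R_0'}$.
The map $B\times Y_0\to B\times BE_0=BE$ kills $\alpha$, so it lifts to $Y_\ell$.
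The image of $\lambda u$ in $T^n_{n+1}(Y_\ell)$ is a lift of $e\cdot\theta_{n-1}(z')=\theta_n(z)$.

\medskip

Step IV: \textsl{For $n\geq2$, the class $\theta_n(z)$ lifts to $Y_R$.}
Let $w$ be its image in $T^n_{n+1}(BE,Y_R)$.
By naturality, $w$ lies in the $\sigma$-part.
By Step III, it vanishes in each $T^n_{n+1}(BE,Y_\ell)$.
Lemma \ref{low degrees}(a) shows that it vanishes in $\MU_{n+1}(BE,Y_R)$.
By (\ref{long exact sequence}), $w=\partial y$ with $y\in L^n_{n+2}(BE,Y_R)^\sigma$.

By Lemma \ref{low degrees}(b) and (\ref{long exact sequence}), $\partial$ is injective on each $L^n_{n+2}(BE,Y_\ell)^\sigma$.
So $y$ vanishes in all these groups.
Lemma \ref{Fourier} now gives $y=0$, whence $w=0$.
\end{proof}

\section{The main result}
\label{section on the main result}

\begin{prop}
\label{realization}
Let $n\geq2$ and let $V$ be any $\F_p$-linear space.
Every graded ideal $I$ of $\Lambda V$ which is generated in degrees $n$ and $n+1$ is realizable up to degree $n+1$.
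\end{prop}
\begin{proof}
By Lemma \ref{pure relations} and Proposition \ref{compactness}, we may assume that $V$ is finite.
If we adjoin to $V$ new basis vectors $t_1,\ldots,t_{n+1}$, then an element $\gamma\in\Lambda^jV$, $j\leq n+1$, lies in $I$ if and only if $\gamma t_1\cdots t_{n+1-j}$ lies in the extended ideal.
So it is enough to find a morphism $\Lambda V/I\to H^\bullet(F)$ which is injective in degree $n+1$.

Let $Y=Y_{I_n,I_{n+1}}$.
By Theorem \ref{lifting theorem}, for each $z\in I_{n+1}^\perp$ the class $\theta_n(z)$ lifts to $Y$.
These finitely many lifts come from classes $u_z\in T^n_{n+1}(\Delta)$, for some finite connected simplicial complex $\Delta$ mapping to $Y$.
With $F$ and $\psi$ as in Proposition \ref{fields from complexes}, we obtain morphisms
\[
\Lambda V/I\to H^\bullet(Y)\to H^\bullet(\Delta)\xrightarrow{\ \psi\ }H^\bullet(F).
\]
Suppose that $\gamma\in\Lambda^{n+1}V$ vanishes in $H^\bullet(F)$.
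Then $\langle\gamma,z\rangle=\pm\langle\gamma,u_z\rangle=0$ for all $z\in I_{n+1}^\perp$.
Hence $\gamma\in I_{n+1}$.
\end{proof}

\begin{thm}
\label{precise main theorem}
Let $p$ be odd, let $n\geq1$, and let $A_\bullet$ be a $\kappa$-algebra over $\F_p$.
There exist a field $F\supseteq\C$ and a monomorphism $A_1\to H^1(F)$ which induces a monomorphism $A_n\to H^n(F)$ and an isomorphism $A_{n+1}\to H^{n+1}(F)$.
Moreover, one can arrange that $H^i(F)=0$ for $i>n+1$.
\end{thm}
\begin{proof}
Put $V=A_1$ and $m=\max\{n,2\}$.
Let $I$ be the ideal generated by the kernels of $\Lambda^jV\to A_j$ for $j=m,m+1$.
Then $(\Lambda V/I)_j=A_j$ for $j=1,n,n+1$.
Proposition \ref{realization} gives a field $K$ and a morphism $\Lambda V/I\to H^\bullet(K)$ which is injective in these degrees.
Now apply Proposition \ref{killing symbols} with $j=n+1$ and with $W$ the image of $A_{n+1}$.
\end{proof}

Taking $n=2$, we obtain:

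\begin{cor}
\label{degree three}
For $p$ odd, every $\kappa$-algebra $A_\bullet$ admits a morphism to some $H^\bullet(F)$, with $F\supseteq\C$, which is injective in degrees $\leq2$ and bijective in degree $3$.
In particular, every $\kappa$-algebra with $A_4=0$ embeds in a Galois cohomology algebra.
\end{cor}

\section{The prime $2$}
For $p=2$, the Witt ring forces relations in degree $n+1$ which are not multiples of the given relations in degree $n$.

\begin{lem}
\label{Witt law}
Let $p=2$, let $F$ be a field of characteristic $\neq2$, and let $\xi\in H^{n-2}(F)$ be a product of $n-2\geq0$ elements of degree $1$.
If $a,b,c,d,u,v\in H^1(F)$ satisfy $\xi ab=\xi cd$ and $\xi au=\xi cv$, then $\xi abu=\xi cdv$.
\end{lem}
\begin{proof}
For $x=(t)\in H^1(F)$, let $[x]$ be the class of $\langle1,-t\rangle$ in the Witt ring of $F$.
Then $[x+y]=[x]+[y]-[x][y]$.
Let $[\xi]$ be the product of the classes of the factors of $\xi$, and let $J$ be the fundamental ideal.
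By \cite{OVV07}, the assignment $x_1\cdots x_j\mapsto[x_1]\cdots[x_j]$ defines an isomorphism $H^j(F)\to J^j/J^{j+1}$.

By the Arason--Pfister Hauptsatz, two $n$-fold Pfister forms which are congruent modulo $J^{n+1}$ are isometric \cite[Ch.\ X, \S5]{Lam05}.
We apply this to the two given equalities and to their sum, and get
\[
[\xi][a][b]=[\xi][c][d],\quad[\xi][a][u]=[\xi][c][v],\quad[\xi][a][b+u]=[\xi][c][d+v].
\]
Subtracting the third from the sum of the first two gives $[\xi][a][b][u]=[\xi][c][d][v]$.
\end{proof}

For $n=2$ the lemma also follows from the common slot property, which is used in \cite[\S10]{BE25} to rule out isomorphisms in degrees $\leq2$.

\begin{thm}
\label{prime two}
Let $p=2$ and $n\geq2$.
There is a finite $\kappa$-algebra $A_\bullet$ such that, for every field $F$ of characteristic $\neq2$, no linear map $A_1\to H^1(F)$ induces both a map $A_n\to H^n(F)$ and a monomorphism $A_{n+1}\to H^{n+1}(F)$.
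For $n=2$, one can take $A_\bullet$ to be purely quadratic.
\end{thm}
\begin{proof}
Let $V$ have the basis $\xi_1,\ldots,\xi_{n-2},a,b,c,d,u,v$, and put $\xi=\xi_1\cdots\xi_{n-2}$.
Let $I$ be generated by $\xi(ab+cd)$ and $\xi(au+cv)$, and take $A_\bullet=\Lambda V/I$ with $\epsilon=0$.
Consider the linear form on $\Lambda^{n+1}V$ which is $1$ on $\xi abu$, $\xi cdu$, $\xi bcv$, and $0$ on all other monomials.
It kills the product of each generator of $I$ with each basis vector.
Hence $\xi abu+\xi cdv\neq0$ in $A_{n+1}$.
By Lemma \ref{Witt law}, this element maps to zero in $H^{n+1}(F)$.
For the last assertion, replace $\Lambda V/I$ by the algebra $\Lambda V'/I'$ of Lemma \ref{pure relations}.
\end{proof}

\section{Algebras which do not lift modulo $p^2$}
Let $p$ be odd again.
A \textsl{lift} of an $\F_p$-algebra $S$ is an associative unital ring $\widetilde S$, free over $\Z/p^2$, with $\widetilde S/p\cong S$.
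We use Koblitz's example of a ring with no commutative lift (see \cite[\S3]{BO78}):
\[
S_0=\F_p[x_1,\ldots,x_6]/(x_1^p,\ldots,x_6^p,\ x_1x_2+x_3x_4+x_5x_6).
\]

\begin{lem}
\label{no lift}
The matrix algebra $S=M_2(S_0)$ has no lift.
\end{lem}
\begin{proof}
If it had one, then by lifting a diagonal matrix unit to an idempotent we would obtain a lift $\widetilde S_0$ of $S_0$.
Commutators in $\widetilde S_0$ are divisible by $p$, so double commutators vanish.
Hence the product $(ab+ba)/2$ is associative, and we may assume that $\widetilde S_0$ is commutative.

Lift the $x_i$ and put $y_i=x_{2i-1}x_{2i}$.
Then $y_i^p=0$ in $\widetilde S_0$.
Since $y_1+y_2\equiv-y_3\pmod p$, also $(y_1+y_2)^p=0$.
Therefore $\sum_{i=1}^{p-1}\frac1p\binom piy_1^iy_2^{p-i}$ is killed by $p$, so it vanishes in $S_0$.
Now grade $S_0$ by $\Z^3$, giving $x_{2i-1}$ the $i$th basis vector as degree and $x_{2i}$ its negative.
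The part of degree zero is $\F_p[y_1,y_2]/(y_1^p,y_2^p)$, in which this sum is nonzero.
\end{proof}

The dual space $S^*$ is an $S$-bimodule, with $(cwa)(s)=w(asc)$.
Let $V=S\oplus S\oplus S\oplus S^*$, with inclusions $i_1,\ldots,i_4$ indexed modulo $4$.
We define $A_\bullet$ to be the quotient of $\Lambda V$ by the relations
\[
i_k(s)\,i_{k+1}(s')=0\qquad\text{whenever }ss'=0.
\]
It is a finite purely quadratic $\kappa$-algebra, and so is the graded tensor product $A_\bullet\otimes A_\bullet$.

\begin{thm}
\label{degree four}
Let $p$ be odd and let $F$ be a field containing a root of unity $\zeta$ of order $p$.
\begin{enumerate}
\item[(a)]
If $F$ contains a root of unity of order $p^2$, then no morphism $A_\bullet\to H^\bullet(F)$ is injective in degree $4$.
\item[(b)]
No morphism $A_\bullet\otimes A_\bullet\to H^\bullet(F)$ is injective in degree $8$.
\end{enumerate}
\end{thm}
\begin{proof}
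For an idempotent $q\in S$, both $i_k(sq)i_{k+1}(s')$ and $i_k(s)i_{k+1}(qs')$ are equal in $A_2$ to $i_k(sq)i_{k+1}(qs')$.
The algebra $S=M_2(S_0)$ is generated by idempotents.
It follows that
\begin{equation}
\label{balanced}
i_k(s)\,i_{k+1}(s')\in A_2\ \text{ depends only on $k$ and the product }ss'.
\end{equation}
Further, there is a linear form $\phi$ on $A_4$ with $\phi\bigl(i_1(a)i_2(b)i_3(c)i_4(w)\bigr)=w(abc)$, which vanishes in all other multidegrees.

\medskip

(a)\quad
Suppose that $f\colon A_\bullet\to H^\bullet(F)$ is injective in degree $4$.
Then $\phi$ extends to $H^4(F)$.
Put $\widetilde H^\bullet=H^\bullet(F,\Z/p^2)$.
By Kummer theory and the Norm Residue Theorem, $\widetilde H^\bullet\to H^\bullet(F)$ is surjective.
So the Bockstein maps vanish, $\widetilde H^\bullet$ is free over $\Z/p^2$, and $\widetilde H^\bullet/p=H^\bullet(F)$.

Choose a free $\Z/p^2$-module $\widetilde S$ with $\widetilde S/p=S$, and a lift $1\in\widetilde S$ of the identity.
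Lift $\phi$ to $\widetilde\phi\colon\widetilde H^4\to\Z/p^2$, and lift the maps $f\circ i_k$ to $g_1,g_2,g_3\colon\widetilde S\to\widetilde H^1$ and $g_4\colon\widetilde S^*\to\widetilde H^1$.
Define a trilinear operation $[a,b,c]$ on $\widetilde S$ by
\[
w([a,b,c])=\widetilde\phi\bigl(g_1(a)g_2(b)g_3(c)g_4(w)\bigr)\qquad(w\in\widetilde S^*).
\]
It reduces to $abc$ modulo $p$.
We compose first $g_2$, and then $g_1$ and $g_3$, with automorphisms of $\widetilde S$ which are trivial modulo $p$, so as to get
\[
[1,a,1]=[a,1,1]=[1,1,a]=a\qquad(a\in\widetilde S).
\]
Put $a*b=[a,b,1]$ and $b\circ c=[1,b,c]$.

By (\ref{balanced}), the element $\eta=g_1(a)g_2(b)-g_1(1)g_2(a*b)$ is divisible by $p$.
Again by (\ref{balanced}), $g_3(c)g_4(w)\equiv g_3(1)g_4(w')\pmod p$ for a suitable $w'$.
Therefore
\[
\widetilde\phi\bigl(\eta\,g_3(c)g_4(w)\bigr)=\widetilde\phi\bigl(\eta\,g_3(1)g_4(w')\bigr)=w'\bigl([a,b,1]-[1,a*b,1]\bigr)=0.
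\]
This says that $[a,b,c]=(a*b)\circ c$.
The same argument for the pairs $(g_2,g_3)$ and $(g_4,g_1)$ gives $[a,b,c]=a*(b\circ c)$.
Taking $b=1$, we see that the products $*$ and $\circ$ coincide.
Hence $*$ is associative, with identity $1$, and $(\widetilde S,*)$ is a lift of $S$.
This contradicts Lemma \ref{no lift}.

\medskip

(b)\quad
Let $f$ be such a morphism and let $F'=F(\sqrt[p]{\zeta})$.
By (a), there are nonzero $\gamma_1,\gamma_2\in A_4$ such that $f(\gamma_1\otimes1)$ and $f(1\otimes\gamma_2)$ vanish over $F'$.
It is a consequence of the Norm Residue Theorem that $\Ker(H^4(F)\to H^4(F'))=(\zeta)\cup H^3(F)$ (see \cite[Introduction]{WZ17}).
Since $p$ is odd, $(\zeta)\cup(\zeta)=0$.
Therefore $f(\gamma_1\otimes\gamma_2)=0$.
\end{proof}

Theorems \ref{prime two} and \ref{degree four} together give:

\begin{cor}
\label{no cofinality}
For every prime $p$ there is a finite purely quadratic $\kappa$-algebra over $\F_p$ which does not embed in $H^\bullet(F)$ for any field $F$ containing a root of unity of order $p$.
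\end{cor}

\end{document}
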